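\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
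\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ul}{\underline}
\newcommand{\Wd}{W(\dd)}
\newcommand{\Sd}{S(\dd,\chi)}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\fil}{F}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vir}{Vir}

\begin{document}

\title[Irreducible Modules of Type $W$ and $S$ in Any Characteristic]
{Irreducible Modules over Primitive Lie Pseudoalgebras of Type $W$ and $S$
in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle
\tableofcontents

\section{Introduction}\label{sintro}

A Lie conformal algebra is a $\kk[\pa]$-module with a bracket that records
the singular terms in the operator product expansions of chiral fields
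\cite{K}. Replacing $\kk[\pa]$ by the enveloping algebra $H=U(\dd)$ of an
$N$-dimensional Lie algebra $\dd$, one arrives at the notion of a
\emph{Lie pseudoalgebra} \cite{BD,BDK}. This is an $H$-module $L$ with an
$H$-bilinear map $L\ot L\to(H\ot H)\ot_H L$ obeying analogs of skew-symmetry
and of the Jacobi identity. The basic example is $\Wd=H\ot\dd$, with
\begin{equation}\label{ewd}
\begin{split}
[(1\ot a)*(1\ot b)]&=(1\ot1)\ot_H(1\ot[a,b])\\
&\quad+(b\ot1)\ot_H(1\ot a)-(1\ot a)\ot_H(1\ot b)\,.
\end{split}
\end{equation}
For $N=1$ it is the Virasoro conformal algebra $\Vir$. Each trace form $\chi$
on $\dd$ determines a subalgebra $\Sd\subset\Wd$ of elements of divergence
zero.

Over an algebraically closed field of characteristic $0$, Bakalov, D'Andrea
and Kac classified the \emph{finite} (that is, finitely generated over $H$)
irreducible modules over $\Wd$, and over $\Sd$ for $N\ge3$
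\cite[Theorems 6.6 and 7.6]{BDK1}. Each of them is either a tensor module or
the image of a differential in a twisted pseudo de Rham complex. The case of
$\Vir$ is due to Cheng and Kac \cite{CK}. The types $K$ and $H$, the latter
including $\Sd$ with $N=2$, were settled in \cite{BDK2,BDK3}, and the
non-primitive pseudoalgebras in \cite{D}. The parallel theory for Lie algebras
of formal vector fields goes back to Rudakov \cite{Ru1,Ru2}. It also covers
modules induced from infinite-dimensional ones, and for type $W$ it has
recently received an elementary treatment in \cite{LCL}.

All of these works assume characteristic $0$. The argument of \cite{BDK1}
relies on the eigenspaces of the Euler vector field, on the Cartan--Jacobson
theorem and on complete reducibility, none of which survives in characteristic
$p>0$. Neither does the result. For instance, for $\be\ne0$ the formula
\begin{equation}\label{evir}
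\ell_\la v_j=\bigl(\pa+\al+(\Delta+j)\la\bigr)v_j+\be\la^2v_{j-1}\,,
\qquad j\in\ZZ/p\ZZ\,,
\end{equation}
defines an irreducible $\Vir$-module of rank $p$ that has no nonzero singular
vectors.

In this paper we classify all irreducible modules, finite or not, over
$L=\Wd$ with $N\ge1$ and $L=\Sd$ with $N\ge2$, over an \emph{arbitrary} field.
In particular, the characteristics $2$ and $3$ and the primes dividing $N$ are
allowed.

To state the result, we recall that $L$-modules are the same as conformal
modules over the extended annihilation algebra $\tL$. The latter has a
subalgebra $\cN$ of codimension $N$, filtered by ideals
$\cL_0\supset\cL_1\supset\cdots$ of finite codimension. A conformal
$\cN$-module $R$ induces an $L$-module $\cV(R)=H\ot R$, which is called a
tensor module when $\cL_1R=0$. The quotient $\widehat\dd=\cN/\cL_0$ is
isomorphic to $\dd$, except for $\Sd$ with $N=2$, where it is an extension of
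$\dd$ by a $1$-dimensional ideal $\kk c$. In all other cases we put $c=0$.
Every $\widehat\dd$-module $\Pi$ gives $\cN$-modules
$R^n(\Pi)=\Pi\ot\bigwedge^n\kk^N$ and homomorphisms
\begin{equation*}
T^0(\Pi)\xrightarrow{\di}T^1(\Pi)\xrightarrow{\di}\cdots
\xrightarrow{\di}T^N(\Pi)\,,\qquad T^n(\Pi)=\cV(R^n(\Pi))\,.
\end{equation*}
When $c\Pi=0$, this is the twisted pseudo de Rham complex. Our main results
(Theorems \ref{tirr}, \ref{tclass} and \ref{tp}) are the following.

\begin{enumerate}
\item[(a)] The module $\cV(R)$ is irreducible if and only if $R$ is
irreducible and is isomorphic neither to some $R^n(\Pi)$ with $1\le n\le N-1$,
nor to some $R^N(\Pi)$ with $c\Pi=0$.

\item[(b)] For irreducible $\Pi$ and $1\le n\le N-1$, the module
$T^n(\Pi)/\di T^{n-1}(\Pi)$ is irreducible. If $c\Pi=0$, it is isomorphic to
$\di T^n(\Pi)$.

\item[(c)] Every irreducible $L$-module is isomorphic to exactly one of the
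irreducible modules in (a) and (b).

\item[(d)] In positive characteristic every irreducible $L$-module is finite.
Moreover, for each $h\ge2$ there is an irreducible $R$ with $\cL_hR=0$ and
$\cL_{h-1}R\ne0$, and then $\cV(R)$ is not a quotient of a tensor module.
\end{enumerate}

Thus in characteristic $p$ the finiteness hypothesis of \cite{BDK1} becomes a
theorem, and infinitely many new families appear, while the list of reducible
induced modules does not grow. The parameters are the irreducible modules over
the finite-dimensional Lie algebras $\cN/\cL_h$. We make no attempt to list
those: they include all irreducible $\dd$-modules, which also remain as
parameters in \cite{BDK1}. Our proofs do not distinguish between
characteristics, but we claim novelty only for $p>0$. In characteristic $0$
the statements should be viewed as a pseudoalgebra form of the results quoted
above.

In positive characteristic, the closest earlier work concerns the
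finite-dimensional Lie algebras of Cartan type; see Shen \cite{Sh}, Skryabin
\cite{Sk}, Holmes \cite{Ho}, and Shu and Yao \cite{SY,YS}. There, the
irreducibility of modules induced from the standard maximal subalgebra is
obtained under a bound on the height of the $p$-character. Our annihilation
algebras are the infinite-dimensional divided power analogs of these algebras,
and no such bound is needed.

The proof does not compute singular vectors. We multiply two generating series
of vector fields and read off the leading coefficient of the product. The idea
of extracting multiplication operators from quadratic expressions in vector
fields is found in \cite{Sk} and in \cite{BF,LLZ}. The quadratic relations
that single out the exterior powers occur, in characteristic $0$, in
\cite{BDK1,LLZ}. Generating series let us carry out this step without dividing
by any integer.

\section{Basic Definitions}\label{sdef}

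Throughout the paper, $\kk$ is an arbitrary field, $\dd$ is a Lie algebra over
$\kk$ with basis $\pa_1,\dots,\pa_N$, and $H=U(\dd)$. If a Lie algebra
$\mathfrak a$ acts on $V$, then $V^{\mathfrak a}$ is the space of vectors
killed by $\mathfrak a$.

\subsection{The Dual of $H$}
Let $\{\fil^mH\}$ be the canonical filtration of $H$, let $X=H^*$, and put
$\fil_mX=(\fil^mH)^\perp$. We write $f(0)=\langle f,1\rangle$ for $f\in X$.
The algebra $X$ is commutative, complete and local, with maximal ideal
$\fil_0X$, and $(\fil_iX)(\fil_jX)\subset\fil_{i+j+1}X$. By the PBW theorem,
$\gr X$ is the graded dual of the symmetric algebra of $\dd$. The formulas
\begin{equation*}
\langle af,h\rangle=-\langle f,ah\rangle\,,\qquad
\langle fa,h\rangle=-\langle f,ha\rangle\,,\qquad a\in\dd\,,
\end{equation*}
define commuting left and right actions of $\dd$ on $X$ by derivations, which
send $\fil_mX$ to $\fil_{m-1}X$.

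\subsection{Modules and Annihilation Algebras}
We use the definitions of Lie pseudoalgebras and their modules from
\cite[Section 2.2]{BDK1}, which make sense over any field. In particular, an
$L$-module $V$ is \emph{irreducible} if $L*V\ne0$ and its only submodules are
$0$ and $V$.

Let $L$ be generated over $H$ by a finite-dimensional subspace $L_0$. Its
\emph{annihilation algebra} is $\cL=X\ot_HL$, with the bracket
\begin{equation}\label{eann}
[f\ot_Ha,g\ot_Hb]=\sum(ff_i)(gg_i)\ot_Hc_i\quad\text{if}\quad
[a*b]=\sum(f_i\ot g_i)\ot_Hc_i\,.
\end{equation}
The left action of $\dd$ on $X$ gives the \emph{extended annihilation algebra}
$\tL=\dd\ltimes\cL$. An $\tL$-module is \emph{conformal} if each of its
vectors is killed by $\fil_mX\ot_HL_0$ for some $m$.

\begin{proposition}[{\cite[Proposition 9.1]{BDK}}]\label{pdict}
The category of $L$-modules is isomorphic to the category of conformal\/
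$\tL$-modules. One has $L*V=0$ if and only if\/ $\cL V=0$.
\end{proposition}

The proof uses only the Hopf algebra axioms, so it is valid over $\kk$. We
recall the dictionary. If $S$ is the antipode, then
$h\ot v\mapsto(S(h)\ot1)\ot_Hv$ is a bijection from $H\ot V$ to
$(H\ot H)\ot_HV$, and $H\ot V$ is the space of continuous linear maps from $X$
to the discrete space $V$. One lets
\begin{equation*}
a*v=\sum(S(h_i)\ot1)\ot_Hv_i\quad\text{correspond to}\quad
(f\ot_Ha)v=\sum\langle f,h_i\rangle v_i\,.
\end{equation*}
Linearity over $H$ in $a$ says that the right-hand formula is well defined.
Linearity in $v$ gives the commutation relations with $\dd$. After
$H^{\ot3}\ot_HV$ is identified with the continuous bilinear maps
$X\times X\to V$, the module axiom becomes the relation \eqref{eann}.

\section{Primitive Lie Pseudoalgebras of Type $W$ and $S$}\label{sprim}

In this section we describe the annihilation algebras in divided power
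coordinates. Fix a linear form $\chi$ on $\dd$ vanishing on $[\dd,\dd]$. The
subalgebra $\Sd\subset\Wd$ is the kernel of the map
\begin{equation*}
\Div^\chi\colon\Wd\to H\,,\qquad h\ot a\mapsto h(a+\chi(a))\,.
\end{equation*}
It is zero for $N=1$. We distinguish three cases:
\begin{center}
(W)\ \ $L=\Wd$;\qquad (S)\ \ $L=\Sd$, $N\ge3$;\qquad (P)\ \ $L=\Sd$, $N=2$.
\end{center}

\subsection{Annihilation Algebra of $\Wd$}
For $a\in\dd$, let $\ul a$ be the derivation $f\mapsto-fa$ of $X$. By
\eqref{ewd} and \eqref{eann}, the map $f\ot a\mapsto f\ul a$ identifies the
annihilation algebra $X\ot\dd$ of $\Wd$ with the Lie algebra of derivations
$\cW=\bigoplus_iX\ul\pa_i$. Put $\cW_m=\bigoplus_i(\fil_mX)\ul\pa_i$.

Let $\theta^1,\dots,\theta^N$ be the basis of $\Hom_X(\cW,X)$ dual to the
$\ul\pa_i$. Let $\tau=\tr\ad-\chi$, and let $u\in X$ be the algebra
homomorphism $H\to\kk$ extending $\tau$. Then $u(0)=1$ and
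$\ul au=-au=\tau(a)u$. We denote by $\Div$ the divergence with respect to the
volume form $\vol=u\,\theta^1\wedge\dots\wedge\theta^N$. Since the Lie
derivative along $\ul a$ multiplies $\theta^1\wedge\dots\wedge\theta^N$ by
$-\tr\ad a$, we have
\begin{equation}\label{ediv}
\Div(f\ul a)=\ul af-\chi(a)f=-f(a+\chi(a))\,.
\end{equation}

\begin{lemma}\label{lcoord}
There are commuting elements $D_1,\dots,D_N$ forming an $X$-basis of\/ $\cW$,
and a topological basis $\{x^{(\al)}\}_{\al\in\ZZ_+^N}$ of $X$, such that
\begin{equation*}
x^{(\al)}x^{(\be)}=\binom{\al+\be}{\al}x^{(\al+\be)}\,,\qquad
D^\be x^{(\al)}=x^{(\al-\be)}\,,
\end{equation*}
where $x^{(\gamma)}=0$ for $\gamma\notin\ZZ_+^N$. The ideal\/ $\fil_mX$ is the
closed span of the $x^{(\al)}$ with $|\al|>m$. If $x_1,\dots,x_N$ are the basis
elements with $|\al|=1$, then $\vol=\di x_1\wedge\dots\wedge\di x_N$, so that
$\Div\sum f_iD_i=\sum D_if_i$.
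\end{lemma}

\begin{proof}
Pick $x_i\in\fil_0X$ with $\langle x_i,\pa_j\rangle=\delta_{ij}$. The matrix
$(\ul\pa_jx_i)$ is the identity modulo $\fil_0X$. Hence $\cW$ has an $X$-basis
$\{D_i\}$ with $D_ix_j=\delta_{ij}$, and $D_i\equiv\ul\pa_i$ modulo $\cW_0$. An
element of $\cW$ that kills all $x_j$ is zero, so the $D_i$ commute.

For $f\in\fil_{m-1}X$, the number $(D^\be f)(0)$ is zero if $|\be|<m$, and
equals $\langle f,\pa^\be\rangle$ if $|\be|=m$. By the PBW theorem and
completeness, $f\mapsto((D^\be f)(0))_\be$ is a filtered isomorphism from $X$
onto the space of all families of scalars. Define $x^{(\al)}$ by
$(D^\be x^{(\al)})(0)=\delta_{\al\be}$. The product formula is then the Leibniz
rule.

Finally, write
$\vol=\bigl(\sum w_\al x^{(\al)}\bigr)\di x_1\wedge\dots\wedge\di x_N$, where
$w_\al\in\kk$ and $w_0=1$. The element $x_1'=\sum w_\al x^{(\al+(1,0,\dots,0))}$
is congruent to $x_1$ modulo $\fil_1X$, and
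$\vol=\di x_1'\wedge\di x_2\wedge\dots\wedge\di x_N$. It remains to repeat the
construction with $x_1'$ in place of $x_1$.
\end{proof}

In characteristic $p$, therefore, $\cW$ is the complete Witt algebra $W((N))$
of special derivations (see \cite{PS}). It is smaller than the algebra of all
continuous derivations of $X$, so the next statement needs a proof.

\begin{lemma}\label{lgamma}
For $a\in\dd$, the derivation $\gamma(a)\colon f\mapsto af$ belongs to $\cW$.
We have $\gamma(a)\equiv-\ul a$ modulo $\cW_0$, and\/
$\Div\gamma(a)=-\tau(a)$.
\end{lemma}

\begin{proof}
Since $\gamma(a)$ commutes with all $\ul b$, it normalizes $\cW$. So does
$\delta=\gamma(a)-\sum(ax_i)D_i$, which kills $1$ and all $x_j$. Then
$[\delta,D_i]\in\cW$ kills all $x_j$, hence is zero. Also
$\delta(\fil_1X)\subset\fil_0X$, so $\delta X\subset\fil_0X$. Thus
$(D^\be\delta f)(0)=(\delta D^\be f)(0)=0$ for all $f$ and $\be$, and
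$\delta=0$. The congruence follows from $(af)(0)=-(\ul af)(0)$. The last
formula holds because $\gamma(a)$ annihilates the $\theta^i$ and multiplies $u$
by $-\tau(a)$.
\end{proof}

\subsection{Annihilation Algebra of $\Sd$}
Twist the standard free resolution $H\ot\bigwedge^\bullet\dd$ of the trivial
module by the automorphism $a\mapsto a+\chi(a)$ of $H$. Its first differential
becomes $\Div^\chi$, and the second one sends $1\ot a\wedge b$ to
\begin{equation*}
s_{ab}=(a+\chi(a))\ot b-(b+\chi(b))\ot a-1\ot[a,b]\,.
\end{equation*}
Hence $\Sd$ is generated by $L_0=\operatorname{span}\{s_{ab}\}$, and is
isomorphic to the cokernel of $H\ot\bigwedge^3\dd\to H\ot\bigwedge^2\dd$.

\begin{proposition}\label{pann}
{\rm(i)} In case {\rm(S)}, the natural map $\cL\to\cW$ is an isomorphism onto
$\ker\Div$. It sends $\fil_{m+1}X\ot_HL_0$ onto $\cW_m\cap\ker\Div$. The
homogeneous elements of\/ $\ker\Div$ are linear combinations of the
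$(D_ix^{(\al)})D_j-(D_jx^{(\al)})D_i$.

{\rm(ii)} In case {\rm(P)}, $\cL$ is isomorphic, compatibly with the
filtrations, to $X$ with the bracket\/
$\{\ph,\psi\}=D_1\ph\,D_2\psi-D_2\ph\,D_1\psi$. The map $\cL\to\cW$ becomes
$\ph\mapsto\{\ph,\cdot\}$, and $a\in\dd$ acts as $\gamma(a)+\tau(a)$.
\end{proposition}

\begin{proof}
(i) Apply $X\ot_H-$ to the resolution. We get a complex
$K_n=X\ot\bigwedge^n\dd$, and $\cL$ is the cokernel of $K_3\to K_2$. The
differential lowers the filtration of $X$ by one. On
$\gr X\ot\bigwedge^\bullet\dd$ it induces $-\sum D_i\ot\iota_{\theta^i}$. This
is the graded dual of the Koszul complex of a polynomial ring, so it is exact
at $\gr K_n$ for $n<N$. By successive approximation, for $n<N$ every cycle in
$\fil_mX\ot\bigwedge^n\dd$ is the boundary of an element of
$\fil_{m+1}X\ot\bigwedge^{n+1}\dd$. Using this for $n=1,2$, together with
\eqref{ediv}, gives the first two claims. The third one is the exactness at
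$\gr K_1$.

(ii) Here $\Sd$ is freely generated by $s=s_{\pa_1\pa_2}$. We identify
$f\ot_Hs$ with $\ph=-uf$. Then $a$ acts as stated. Since
$[\pa_1,\pa_2]=(\tr\ad\pa_1)\pa_2-(\tr\ad\pa_2)\pa_1$, the image of $f\ot_Hs$
in $\cW$ is $u^{-1}\bigl((\ul\pa_1\ph)\ul\pa_2-(\ul\pa_2\ph)\ul\pa_1\bigr)$.
This derivation sends $\psi$ to $\di\ph\wedge\di\psi/\vol=\{\ph,\psi\}$.

The map $\ph\mapsto\{\ph,\cdot\}$ has kernel $\kk$, and it is a homomorphism
both for \eqref{eann} and for $\{\,,\}$. So, for fixed $\psi$, the map
$B\colon\ph\mapsto[\ph,\psi]-\{\ph,\psi\}$ takes values in $\kk$. By
\eqref{eann}, it is a differential operator $\sum g_\al D^\al$ with finitely
many nonzero $g_\al\in X$. The operators $D^\al$ are linearly independent over
$X$, as one sees by applying them to the $x^{(\be)}$. Therefore $D_1B=0$ forces
the coefficients of highest order of $B$ to vanish, and $B=0$.
\end{proof}

\subsection{The Subalgebra $\cN$}\label{snorm}
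In case (P) we denote by $c$ the central element $1\in X$ of $\cL$. In the
other cases we set $c=0$. In all cases $\kk c$ is an ideal of $\tL$.

Give $x^{(\al)}D_i$ the degree $|\al|-1$ in cases (W) and (S), and give
$x^{(\al)}$ the degree $|\al|-2$ in case (P). Then $\cL$ is the product of its
finite-dimensional homogeneous components $\cL^j$, and
$[\cL^i,\cL^j]\subset\cL^{i+j}$. We put $\cL_m=\prod_{j\ge m}\cL^j$. A module
over $\tL$ is conformal if and only if each vector is killed by some $\cL_m$.
We use the same terminology for subalgebras of $\tL$ containing $\cL_0$.

The map $\cL\to\cW$ and $\gamma$ combine into a homomorphism
$\pi\colon\tL\to\cW$. The space $\cL^{-1}$ has a basis $y_1,\dots,y_N$ with
$\pi(y_i)=D_i$. In cases (W) and (S) the $y_i$ commute. In case (P) we have
$y_1=-x_2$, $y_2=x_1$ and $[y_1,y_2]=c$.

\begin{definition}
Let $\cN=\pi^{-1}(\cW_0)$ and $\widehat\dd=\cN/\cL_0$.
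\end{definition}

By Lemma \ref{lgamma} and Proposition \ref{pann}, each $\cL_m$ with $m\ge0$ is
an ideal of finite codimension in $\cN$, and
\begin{equation}\label{edec}
\tL=\dd\oplus\cN=\cL^{-1}\oplus\cN
\end{equation}
as vector spaces. Since $\cL\cap\cN=\cL_0+\kk c$, we get
$\widehat\dd/\kk c\simeq\dd$. The map $A\mapsto(A\bmod\cL,\pi(A))$ identifies
$\cN$ with $\dd\oplus\cW_0$ in case (W), and with
$\{(a,B)\in\dd\oplus\cW_0\mid\Div B=-\tau(a)\}$ in case (S).

We identify $\cW_0/\cW_1$ with $\gl_N$ by sending $x_kD_i$ to the matrix unit
$E_{ki}$, and write $\bar A\in\gl_N$ for the image of $A\in\cN$. This
identifies $\cL_0/\cL_1$ with $\gl_N$ in case (W), and with $\fsl_N$ in cases
(S) and (P).

\subsection{Generating Series}
Let $\la=(\la_1,\dots,\la_N)$ be indeterminates, and put
$e_\la=\sum\la^\al x^{(\al)}$. The \emph{basic fields} are the following
elements of $\cL[[\la]]$:
\begin{align*}
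&\text{(W)}&F_i(\la)&=e_\la D_i\,,&\ep&=0\,;\\
&\text{(S)}&F_{ij}(\la)&=e_\la(\la_iD_j-\la_jD_i)\,,&\ep&=1\,;\\
&\text{(P)}&F_{12}(\la)&=e_\la\,,&\ep&=1\,.
\end{align*}
The letters $F$ and $G$ will always denote basic fields. We have
\begin{equation}\label{efield}
\pi(F(\la))=e_\la\,b_F(\la)\cdot D\,,\qquad[y_i,F(\la)]=\la_iF(\la)\,,
\end{equation}
where $b_F(\la)$ is a vector of homogeneous polynomials of degree $\ep$. In
cases (S) and (P), $b_F(\la)\cdot\la=0$, and the vectors $b_F(\la)$ span the
hyperplane $\la^\perp$ over the field $\kk(\la)$.

Let $F^j(\la)$ be the homogeneous part of $F(\la)$ of degree $j+1+\ep$ in
$\la$. As $F$ varies, the coefficients of $F^j(\la)$ span $\cL^j$. In
particular, $F^{-2}=c$ and $F^{-1}(\la)=b_F(\la)\cdot y$.

\section{Induced Modules}\label{sind}

Here we show that the submodules of an induced module are controlled by one
family of quadratic operators.

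\subsection{The Action of the Basic Fields}
For a conformal $\cN$-module $R$, we set
\begin{equation*}
\cV(R)=U(\tL)\ot_{U(\cN)}R\,.
\end{equation*}
By \eqref{edec}, $\cV(R)=H\ot R=\bigoplus_\al y^\al R$. It is conformal,
because $[y_i,\cL_m]\subset\cL_{m-1}$.

The subspaces $\bigoplus_{|\al|\le m}y^\al R$ form an $\cN$-stable filtration.
The associated graded $\cN$-module is the tensor product $\kk[y]\ot R$, where
$\kk[y]$ is the symmetric algebra of $\tL/\cN$. If
$v=\sum y^\al r_\al$ has degree $m$, we call
$\bar v(y)=\sum_{|\al|=m}y^\al\ot r_\al$ its \emph{symbol}.

Write $\cV(R)=\mathcal U\ot_{\kk[c]}R$, where $\mathcal U$ is the enveloping
algebra of $\cL^{-1}+\kk c$. For $\ph(y)\in\mathcal U$ and $r\in R$, define
\begin{equation*}
\nabla_i(\ph(y)r)=\ph(y)y_ir\,,\qquad t_\la(\ph(y)r)=\ph(y-\la)r\,.
\end{equation*}
Then $\nabla_i$ commutes with all $y_j$, and
\begin{equation}\label{et}
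t_\la t_\mu=t_{\la+\mu}\,,\qquad[y_i,t_\la]=\la_it_\la\,,\qquad
t_\la\nabla_i=(\nabla_i-\la_i)t_\la\,.
\end{equation}
If $v$ has degree $m$, then $t_\la v$ has degree $m$ in $\la$, and its leading
homogeneous part is $\bar v(-\la)\in R[\la]$. An operator $q$ on $R$ that
commutes with $c$ extends to the operator $1\ot q$ on $\cV(R)$. We denote it
again by $q$; it commutes with $y_i$, $\nabla_i$ and $t_\la$.

Now suppose that $\cL_hR=0$, where $h\ge1$. For $j\ge0$, let
$\rho_F^j(\la)\in(\End R)[\la]$ be the action of $F^j(\la)$ on $R$, and put
$\rho_F=\rho_F^0+\dots+\rho_F^{h-1}$.

\begin{lemma}\label{lact}
The field $F(\la)$ acts on $\cV(R)$ as
\begin{equation}\label{eact}
\bigl(c+b_F(\la)\cdot\nabla+\rho_F(\la)\bigr)t_\la\,.
\end{equation}
\end{lemma}

\begin{proof}
The two operators agree on $R$. By \eqref{efield} and \eqref{et}, each of them
satisfies $[y_i,Y]=\la_iY$. Hence they agree on all $y^\al R$.
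\end{proof}

\subsection{Products of Two Fields}
We keep the assumption $\cL_hR=0$, and define polynomials with coefficients in
$\End R$ by
\begin{equation}\label{eQ}
Q_{FG}(\la)=\rho_F^{h-1}(\la)\,\rho_G^{h-1}(\la)\,,
\end{equation}
with one exception. In case (W) with $h=1$, for $F=F_i$ and $G=F_j$ we put
\begin{equation}\label{eQ1}
Q_{FG}(\la)=\rho_{F}^0(\la)\bigl(\rho_{G}^0(\la)+\la_j\bigr)\,.
\end{equation}
We say that $R$ is \emph{$h$-null} if $\cL_hR=0$ and all $Q_{FG}$ vanish.

Let $\nu$ be a second set of indeterminates. The coefficients of the power
series $F(\la)G(\nu-\la)$ in $\la$ and $\nu$ belong to $U(\cL)$. For a
conformal module $V$, let $\kappa(V)$ be the supremum of the degrees in $\la$
of the polynomials $F(\la)G(\nu-\la)v$, taken over all $F$, $G$ and $v\in V$.
Clearly, $\kappa$ does not increase under passage to a quotient.

\begin{lemma}\label{lprod}
On $\cV(R)$, the series $F(\la)G(\nu-\la)$ has degree at most\/ $2(h+\ep)$ in
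$\la$, and its homogeneous part of that degree is $\pm Q_{FG}(\la)t_\nu$.
Consequently, $\kappa(\cV(R))\le2(h+\ep)$, and the inequality is strict if and
only if $R$ is $h$-null.
\end{lemma}

\begin{proof}
Put $\mu=\nu-\la$. By \eqref{et} and \eqref{eact}, $F(\la)G(\mu)$ acts as
\begin{equation*}
\bigl(c+b_F(\la)\cdot\nabla+\rho_F(\la)\bigr)
\bigl(c+b_G(\mu)\cdot\nabla-b_G(\mu)\cdot\la+\rho_G(\mu)\bigr)t_\nu\,.
\end{equation*}
The terms involving $c$ or $\nabla$ have degree at most $\ep$ in $\la$, and
$\rho^{h-1}$ has degree $h+\ep$. The term $b_G(\mu)\cdot\la$ is linear in
$\la$: it equals $\la_j$ in case (W), and $b_G(\nu)\cdot\la$ otherwise. So both
factors have degree at most $h+\ep$, and $b_G(\mu)\cdot\la$ contributes to the
leading part only when $h+\ep=1$. This gives \eqref{eQ} and \eqref{eQ1}. The
last assertion follows because $t_\nu$ is the identity on $R$.
\end{proof}

\begin{proposition}\label{pkey}
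Let $\cL_hR=0$, and let $M\subset\cV(R)$ be a nonzero submodule with
$M\cap R=0$. Then $R$ has a nonzero $h$-null $\cN$-submodule.
\end{proposition}

\begin{proof}
Let $R'\ne0$ be the span of the coefficients of the symbols of all nonzero
elements of $M$. Since $\gr M$ is an $\cN$-submodule of the tensor product
$\kk[y]\ot R$, the space $R'$ is an $\cN$-submodule of $R$.

Let $v\in M$ have degree $m$. By Lemma \ref{lprod}, all coefficients of
$Q_{FG}(\la)t_\nu v$ lie in $M$. The part of degree $m$ in $\nu$ is
$Q_{FG}(\la)\bar v(-\nu)$, whose coefficients also lie in $R$. It therefore
vanishes, and $Q_{FG}(\la)R'=0$.
\end{proof}

\begin{lemma}\label{lhigh}
If $h\ge2$ and $R\ne0$ is $h$-null, then $R^{\cL_{h-1}}\ne0$.
\end{lemma}

\begin{proof}
We have $[\cL_{h-1},\cL_{h-1}]\subset\cL_{2h-2}\subset\cL_h$, so $\cL_{h-1}$
generates a commutative subalgebra $B$ of $\End R$. Each
$\rho_F^{h-1}(\la)\in B[\la]$ has square zero, hence has nilpotent
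coefficients. These finitely many commuting nilpotent operators span the image
of $\cL_{h-1}$, and they have a common nonzero kernel.
\end{proof}

\section{Modules of de Rham Type}\label{sdr}

In this section we analyze the $1$-null modules and the modules induced from
them.

\subsection{Exterior Powers}
Let $\La^n$ be the $n$-th exterior power of a space with basis
$\xi_1,\dots,\xi_N$. It is a $\gl_N$-module, with $E_{ki}$ acting as
$\xi_k\wedge\iota_i$. We write $\la\wedge$ for $\sum\la_k\xi_k\wedge$, and
$\iota_b$ for $\sum b_i\iota_i$.

Let $\fn_\pm\subset\fsl_N$ be the strictly upper and lower triangular
subalgebras, and put $H_{ij}=E_{ii}-E_{jj}$. Both $\fn_+$ and $\fn_-$ act
nilpotently on $\La^n$. The $\fn_+$-invariants form the line spanned by
$\xi_1\wedge\dots\wedge\xi_n$. This vector generates $\La^n$, and $H_{i,i+1}$
acts on it as $\delta_{in}$. Hence, over any field, $\La^0,\dots,\La^{N-1}$ are
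pairwise non-isomorphic, absolutely irreducible $\fsl_N$-modules, and
$\La^N\simeq\La^0$ over $\fsl_N$.

\begin{lemma}\label{lsl}
Let $R\ne0$ be an $\fsl_N$-module, and let
$\sigma_{ij}(\la)=\sum_k\la_k(\la_iE_{kj}-\la_jE_{ki})$. If all products
$\sigma_{ij}(\la)\sigma_{kl}(\la)$ act as zero on $R$, then $R$ contains a copy
of $\La^n$ for some $0\le n\le N-1$.
\end{lemma}

\begin{proof}
Specializing $\la$ to the $k$-th coordinate vector, we get
\begin{equation}\label{erel1}
E_{ki}E_{kj}=0\qquad\text{for}\quad i,j\ne k\,.
\end{equation}
If only $\la_i$ and $\la_j$ are kept, $\sigma_{ij}$ becomes
$\la_i^2E_{ij}-\la_i\la_jH_{ij}-\la_j^2E_{ji}$. The coefficient of
$\la_i^2\la_j^2$ in its square gives
\begin{equation}\label{erel2}
H_{ij}^2=E_{ij}E_{ji}+E_{ji}E_{ij}\,.
\end{equation}

Order the root vectors of $\fn_+$ so that each initial segment spans an ideal.
They have square zero by \eqref{erel1}, so induction along this chain of ideals
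shows that $R^{\fn_+}\ne0$. The same argument applies to $\fn_-$ and to
subquotients; thus $\fn_-$ acts nilpotently on finite-dimensional submodules of
$R$.

By \eqref{erel2}, the commuting operators $H_{ij}$ with $i<j$ are idempotent on
$R^{\fn_+}$. So there is a common eigenvector $v\in R^{\fn_+}$, with
eigenvalues $m_{ij}\in\{0,1\}$. The submodule $U(\fn_-)v$ is
finite-dimensional by \eqref{erel1} and the PBW theorem. Replacing $R$ by an
irreducible submodule of it, and choosing $v$ again, we may assume that $R$ is
finite-dimensional and irreducible.

Let $i<j<k$. The vector $w=E_{kj}v$ satisfies $E_{ik}w=0$,
$H_{ik}w=(m_{ik}-1)w$ and $E_{jk}w=m_{jk}v$. By \eqref{erel1},
\begin{equation*}
0=E_{jk}E_{ik}E_{ki}w=(m_{ik}-1)m_{jk}v\,.
\end{equation*}
Since $m_{ik}=m_{ij}+m_{jk}$, it follows that $m_{jk}=1$ implies $m_{ij}=0$ for
all $i<j$. Hence at most one of the $m_{i,i+1}$ is nonzero, and $v$ has the
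same weight as $v'=\xi_1\wedge\dots\wedge\xi_n$ for some $0\le n\le N-1$.

The submodule $K\subset R\oplus\La^n$ generated by $(v,v')$ equals
$U(\fn_-)(v,v')$, so $\dim K/\fn_-K\le1$. As $\fn_-$ acts nilpotently on both
summands, $K\ne R\oplus\La^n$. But $K$ projects onto both irreducible summands,
so it is the graph of an isomorphism $R\simeq\La^n$.
\end{proof}

\begin{definition}\label{dRn}
For a $\widehat\dd$-module $\Pi$ and $0\le n\le N$, let $R^n(\Pi)$ be the
$\cN$-module $\Pi\ot\La^n$, where $A\in\cN$ acts on $\La^n$ as
$\bar A-\tr\bar A$. We put $T^n(\Pi)=\cV(R^n(\Pi))$ and $T^{-1}(\Pi)=0$.
\end{definition}

Since $\La^n$ is absolutely irreducible over $\cL_0$, the submodules of
$R^n(\Pi)$ are the $R^n(\Pi')$ with $\Pi'\subset\Pi$. The $\cN$-module
$R^n(\Pi)$ determines $\Pi$ once $n$ is given. The modules $R^N(\Pi)$ are
exactly the $\cN$-modules killed by $\cL_0$. In cases (S) and (P) the same is
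true of the modules $R^0(\Pi)$; thus
\begin{equation}\label{e0N}
R^0(\Pi)\simeq R^N(\Pi^\sharp)\qquad\text{in cases (S) and (P),}
\end{equation}
where $\Pi^\sharp$ is the twist of $\Pi$ by the character
$A\mapsto-\tr\bar A$ of $\widehat\dd$.

On $R^n(\Pi)$ we have, with $b=b_F(\la)$,
\begin{equation}\label{erho}
\rho_F(\la)=\rho^0_F(\la)=\la\wedge\iota_b-b\cdot\la
=-\iota_b\circ(\la\wedge)\,.
\end{equation}
The second factor of $Q_{FG}$ for $h=1$ is $\la\wedge\iota_{b_G(\la)}$ in all
three cases. Therefore $R^n(\Pi)$ is $1$-null. The converse is as follows.

\begin{proposition}\label{pnull}
Every nonzero $1$-null $\cN$-module $R$ contains some $R^n(\Pi)$ with
$\Pi\ne0$.
\end{proposition}

\begin{proof}
The $\fsl_N$-module $R$ satisfies the hypothesis of Lemma \ref{lsl}. In cases
(S) and (P) this is the definition. In case (W), write $\rho_i=\rho^0_{F_i}$.
Then
\begin{equation*}
\sigma_{ij}=\la_i\rho_j-\la_j\rho_i
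=\la_i(\rho_j+\la_j)-\la_j(\rho_i+\la_i)\,,
\end{equation*}
so $\sigma_{ij}\sigma_{kl}$ is a combination of the polynomials \eqref{eQ1}.

Hence $\Pi=\Hom_{\fsl_N}(\La^n,R)\ne0$ for some $0\le n\le N-1$. Let $\cN$ act
on $\La^n$ as in Definition \ref{dRn}. The preimage of $\fsl_N$ in $\cL_0$ is
an ideal of $\cN$. So $\Pi$ is an $\cN$-module killed by this ideal, and the
evaluation map $\Pi\ot\La^n\to R$ is an injective homomorphism. This finishes
the proof in cases (S) and (P).

In case (W), $A\in\cL_0$ acts on $\Pi$ as $(\tr\bar A)z$, for an operator $z$
commuting with $\cN$. Put $E_i=\la\wedge\iota_i$, so that $E_iE_j=\la_iE_j$. On
$\Pi\ot\La^n$ we have $\rho_i=E_i+(z-1)\la_i$, and the vanishing of \eqref{eQ1}
reads
\begin{equation*}
z(\la_iE_j+\la_jE_i)+z(z-1)\la_i\la_j=0\,.
\end{equation*}
If $n\ge1$, take $i\ne j$. The coefficient of $\la_i^2$ gives $z\ot E_{ij}=0$.
Thus $z=0$, and $\Pi\ot\La^n=R^n(\Pi)$. If $n=0$, we get $z(z-1)=0$. The part
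of $\Pi\ot\La^0$ where $z=0$ has the form $R^0(\Pi')$. The part where $z=1$ is
killed by $\cL_0$, so it has the form $R^N(\Pi'')$.
\end{proof}

\subsection{The Differential}
Define $\di=\sum_i\nabla_i\circ(\xi_i\wedge)\colon T^n(\Pi)\to T^{n+1}(\Pi)$
for $0\le n\le N-1$, and put
\begin{equation*}
I^n(\Pi)=T^n(\Pi)/\di T^{n-1}(\Pi)\,,\qquad0\le n\le N\,.
\end{equation*}
The map $\di$ commutes with the $y_i$, and induces $y\wedge$ on the associated
graded spaces.

\begin{proposition}\label{pdr}
{\rm(i)} The map $\di$ is a homomorphism of $L$-modules.

{\rm(ii)} If $c\Pi=0$, the sequence $0\to T^0(\Pi)\to\dots\to T^N(\Pi)$ is
exact, and $\cL$ acts as zero on $I^N(\Pi)$.

{\rm(iii)} If $n\le N-1$ or $c\Pi=0$, then
$R^n(\Pi)\cap\di T^{n-1}(\Pi)=0$.
\end{proposition}

\begin{proof}
(i) It suffices to show that the restriction of $\di$ to $R^n(\Pi)$ commutes
with $\cN$. For $r\in R^n(\Pi)$, we have $\di r=\sum y_i(\xi_i\wedge r)$ and
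$t_\la\di r=\di r-\la\wedge r$. By \eqref{eact} and \eqref{erho},
\begin{equation*}
F^1(\la)\di r=-\rho_F(\la)(\la\wedge r)=0\,,
\end{equation*}
and $F^j(\la)\di r=0$ for $j\ge2$. Moreover, with $b=b_F(\la)$,
\begin{align*}
F^0(\la)\di r&=-\sum_ib_iy_i(\la\wedge r)
-\sum_iy_i\,\iota_b(\la\wedge\xi_i\wedge r)\\
&=-\sum_iy_i\bigl(\xi_i\wedge\iota_b(\la\wedge r)\bigr)
=\di\bigl(\rho_F(\la)r\bigr)\,.
\end{align*}
So the restriction of $\di$ commutes with $\cL_0$.

For $A\in\cN$, consider the map $r\mapsto A\di r-\di Ar$. It commutes with
$\cL_0$, because $\cL_0$ is an ideal of $\cN$. It takes values in
$R^{n+1}(\Pi)$, because $\sum y_i\ot\xi_i$ is $\gl_N$-invariant. But the
irreducible $\cL_0$-modules $\La^n$ and $\La^{n+1}$ are not isomorphic. (For
$N=1$, the element $x_1D_1$ acts on them as $-1$ and $0$.) Hence this map is
zero.

(ii) If $c\Pi=0$, the sequence is the Koszul complex
$\kk[y]\ot\Pi\ot\La^\bullet$. Its cokernel at the top is the image of
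$R^N(\Pi)$, which is killed by $c$, by the $y_i$ and by $\cL_0$.

(iii) If $c\Pi=0$, then $\di$ is homogeneous of degree $1$. Otherwise we are in
case (P) with $n\le1$, and $y\wedge$ is injective on $\gr T^0(\Pi)$.
\end{proof}

\begin{remark}
Suppose that the characteristic is $0$, $\dim\Pi<\infty$ and $c\Pi=0$. Then, up
to tensoring $\Pi$ with a character of $\dd$, the $T^n(\Pi)$ are the terms of
the twisted pseudo de Rham complex of \cite[Section 5.3]{BDK1}; see
\cite[Section 6.1]{BDK1}. The sequence with $c\Pi\ne0$ corresponds to the case
of a nontrivial central action in \cite{BDK3}.
\end{remark}

\subsection{Submodules}
For $n\le N-1$ we regard $R^n(\Pi)$ as a subspace of $I^n(\Pi)$, using
Proposition \ref{pdr}(iii).

\begin{lemma}\label{lI}
Let $1\le n\le N-1$, or let $n=0$ in case {\rm(W)}. Then every nonzero
submodule of $I^n(\Pi)$ meets $R^n(\Pi)$ nontrivially, and
$I^n(\Pi)^{\cL_1}=R^n(\Pi)$.
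\end{lemma}

\begin{proof}
Take a class in $I^n(\Pi)$ outside $R^n(\Pi)$. It is enough to find an element
of $\cL_1$ that sends it to a nonzero vector of $R^n(\Pi)$. Choose a
representative $v\in T^n(\Pi)$ of least possible degree $m\ge1$. If
$y\wedge\bar v(y)=0$, then the exactness of the Koszul complex gives
$\bar v=y\wedge\bar w$ for some $w\in T^{n-1}(\Pi)$, and $v-\di w$ has smaller
degree. Hence $\la\wedge\bar v(\la)\ne0$.

Taking the part of degree $m+1+\ep$ in \eqref{eact}, we obtain
\begin{equation*}
F^m(\la)v=\rho_F(\la)\bar v(-\la)
=\pm\iota_{b_F(\la)}\bigl(\la\wedge\bar v(\la)\bigr)\in R^n(\Pi)[\la]\,.
\end{equation*}
This is nonzero for some $F$. Indeed, in case (W) the vectors $b_F$ span the
whole space. In cases (S) and (P) they span a hyperplane over $\kk(\la)$, and a
nonzero form of degree $n+1\ge2$ is not killed by contraction with all vectors
of a hyperplane. The coefficients of $F^m(\la)$ lie in $\cL_1$, so we are done.
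\end{proof}

\begin{lemma}\label{lP}
In case {\rm(P)}, suppose that $c$ is injective on $\Pi$. Then every nonzero
submodule of $T^0(\Pi)$ meets $R^0(\Pi)$ nontrivially, and
$T^0(\Pi)^{\cL_0}=R^0(\Pi)$.
\end{lemma}

\begin{proof}
Here $\rho_F=0$. If $v$ has degree $m\ge1$, then \eqref{eact} gives
\begin{equation*}
F^{m-1}(\la)v=(\la_1y_2-\la_2y_1)\bar v(-\la)\,.
\end{equation*}
The coefficient of the monomial with the highest power of $\la_1$ is $y_2r$,
for some nonzero $r\in R^0(\Pi)$. Thus $y_2r\in\cL_0v$, which proves the second
claim. The element $x_2^{(2)}\in\cL_0$ kills $r$ and satisfies
$[x_2^{(2)},y_2]=y_1$. So the submodule generated by $v$ contains $y_1r$, and
therefore also $cr=y_1y_2r-y_2y_1r\ne0$.
\end{proof}

\section{Classification of Irreducible Modules}\label{sclass}

We now combine the results of the last two sections. Note that the kernel of
$c$ in a module over $\tL$, $\cN$ or $\widehat\dd$ is a submodule. Hence $c$ is
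either zero or injective on an irreducible module.

\subsection{Irreducibility}
If $R$ is an irreducible conformal $\cN$-module, each $R^{\cL_h}$ is either $0$
or $R$. The least $h\ge1$ with $\cL_hR=0$ is called the \emph{height} of $R$.
By Lemma \ref{lhigh} and Proposition \ref{pnull},
\begin{equation}\label{enull}
\text{$R$ of height $h$ is $h$-null}\iff
R\simeq R^n(\Pi)\ \text{for some $n$ and $\Pi$.}
\end{equation}

\begin{definition}
An irreducible conformal $\cN$-module is \emph{degenerate} if it is isomorphic
to some $R^n(\Pi)$ with $1\le n\le N-1$, or to some $R^N(\Pi)$ with $c\Pi=0$.
\end{definition}

By \eqref{e0N}, an irreducible module of the form $R^n(\Pi)$ that is not
degenerate is isomorphic to some $R^0(\Pi')$, and we are either in case (W), or
in case (P) with $c$ injective on $\Pi'$.

\begin{theorem}\label{tirr}
Let $\kk$ be any field, and let $L$ be $\Wd$ with $N\ge1$ or $\Sd$ with
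$N\ge2$.

{\rm(i)} For a conformal $\cN$-module $R$, the $L$-module $\cV(R)$ is
irreducible if and only if $R$ is irreducible and not degenerate.

{\rm(ii)} If\/ $\Pi$ is an irreducible $\widehat\dd$-module and
$1\le n\le N-1$, then $I^n(\Pi)$ is irreducible. If $c\Pi=0$, it is isomorphic
to $\di T^n(\Pi)$.
\end{theorem}

\begin{proof}
(i) Induction is exact and faithful, so $R$ must be irreducible. If
$R=R^n(\Pi)$ is degenerate, then $\di T^{n-1}(\Pi)$ is a nonzero proper
submodule by Proposition \ref{pdr}.

Conversely, let $R$ be irreducible of height $h$ and not degenerate. The action
of $\cL$ on $\cV(R)$ is nonzero, since $y_1R\ne0$. Suppose that $M$ is a
nonzero proper submodule. Then $M\cap R=0$, so $R$ is $h$-null by Proposition
\ref{pkey}. By \eqref{enull} and the observation preceding the theorem,
$\cV(R)\simeq T^0(\Pi)$ is covered by Lemma \ref{lI} or Lemma \ref{lP}. This
contradicts $M\cap R=0$.

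(ii) By Lemma \ref{lI}, every nonzero submodule contains the irreducible
$\cN$-module $R^n(\Pi)$, which generates $I^n(\Pi)$. The action of $\cL_0$ on
$R^n(\Pi)$ is nonzero. The last claim follows from Proposition \ref{pdr}(ii).
\end{proof}

\subsection{The Classification}

\begin{theorem}\label{tclass}
Let $\kk$ be any field, and let $L$ be $\Wd$ with $N\ge1$ or $\Sd$ with
$N\ge2$. Every irreducible $L$-module is isomorphic to one of the
following\/{\rm:}

{\rm(i)} $\cV(R)$, where $R$ is an irreducible conformal $\cN$-module that is
not degenerate\/{\rm;}

{\rm(ii)} $I^n(\Pi)$, where $\Pi$ is an irreducible $\widehat\dd$-module and
$1\le n\le N-1$.

\noindent
No module belongs to both families. The module determines $R$, respectively $n$
and $\Pi$, up to isomorphism.
\end{theorem}

\begin{proof}
Let $V$ be irreducible, and let $h\ge1$ be minimal with $R=V^{\cL_h}\ne0$. Then
$R$ is an $\cN$-module, and the kernel $M$ of the surjection $\cV(R)\to V$
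satisfies $M\cap R=0$. If $M=0$, then $V$ is of type (i) by Theorem \ref{tirr}.

Suppose that $M\ne0$. By Proposition \ref{pkey}, $R$ has a nonzero $h$-null
submodule. Lemma \ref{lhigh} and the minimality of $h$ give $h=1$. By
Proposition \ref{pnull}, $V$ contains some $R^n(\Pi)\ne0$, so it is a quotient
of $T^n(\Pi)$. We claim that $V$ is a quotient of some $I^m(\Pi_1)$, where one
of the following holds:
\begin{equation}\label{ealt}
1\le m\le N-1;\qquad m=0\text{ in case (W)};\qquad
m=0\text{ and $c$ is injective on $V$}.
\end{equation}

The image of $\di T^{n-1}(\Pi)$ in $V$ is $0$ or $V$. So $V$ is a quotient
either of $I^n(\Pi)$ or of $\di T^{n-1}(\Pi)$. If $c$ is injective on $V$, then
$N=2$, and by \eqref{e0N} we may take $n\le1$. Then $V$ is a quotient of
$I^1(\Pi)$ or of $T^0(\Pi)=I^0(\Pi)$, as claimed. If $cV=0$, then $c\Pi=0$. By
Proposition \ref{pdr}(ii), $\di T^{n-1}(\Pi)\simeq I^{n-1}(\Pi)$ for $n\ge1$,
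and $V$ is not a quotient of $I^N(\Pi)$. Hence $V$ is a quotient of $I^m(\Pi)$
with $0\le m\le N-1$. If $m=0$ in case (S) or (P), we use
$I^0(\Pi)\simeq T^N(\Pi^\sharp)$ and repeat the argument with $n=N$. This
yields $m=N-1\ge1$, and the claim is proved.

The kernel of $R^m(\Pi_1)\to V$ has the form $R^m(\Pi')$. Put
$\Pi_2=\Pi_1/\Pi'$. Then $V$ is a quotient of $I^m(\Pi_2)$ by a submodule that
meets $R^m(\Pi_2)$ trivially. In the last case of \eqref{ealt}, $c$ is
injective on $\Pi_2$. So Lemmas \ref{lI} and \ref{lP} give
$V\simeq I^m(\Pi_2)$. The module $\Pi_2$ is irreducible: if $\Pi''$ were a
nonzero proper submodule, the map $I^m(\Pi_2)\to I^m(\Pi_2/\Pi'')$ would have
nonzero kernel and nonzero image. Thus $V$ is of type (ii) if $m\ge1$, and of
type (i) if $m=0$.

We turn to uniqueness. First let $V=\cV(R)$, where $R$ is irreducible of height
$h$ and not of the form $R^n(\Pi)$. By \eqref{enull} and Lemma \ref{lprod},
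$\kappa(V)=2(h+\ep)$, so $V$ determines $h$. We claim that
\begin{equation}\label{erec}
V^{\cL_h}=R\,.
\end{equation}
Put $R_1=V^{\cL_h}\supset R$. If $\cV(R_1)\to V$ had a nonzero kernel, then by
Proposition \ref{pkey} $V$ would be a quotient of $\cV(R')$ for an $h$-null
$R'$. This would give $\kappa(V)<2(h+\ep)$. Hence $\cV(R_1)\simeq V$, so $R_1$
is irreducible, and \eqref{erec} follows.

All the remaining modules in the list have the form $I^n(\Pi)$ with
$0\le n\le N-1$. They satisfy $\kappa<2(1+\ep)$, so they are not isomorphic to
the preceding ones. By Lemma \ref{lI}, they satisfy
$I^n(\Pi)^{\cL_1}=R^n(\Pi)$, which determines $n$ and $\Pi$, except possibly
for the modules $I^0(\Pi)$ in case (P). For the latter, Lemma \ref{lP} gives
$I^0(\Pi)^{\cL_0}=R^0(\Pi)$, whereas
$I^1(\Pi')^{\cL_0}=R^1(\Pi')^{\cL_0}=0$. This completes the proof.
\end{proof}

\subsection{Positive Characteristic}
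Let $\mathfrak a$ be a finite-dimensional Lie algebra over a field of
characteristic $p>0$. Then $U(\mathfrak a)$ is a finite module over a finitely
generated central subalgebra \cite{J}. Consequently, all irreducible
$\mathfrak a$-modules are finite-dimensional, and the intersection of their
annihilators in $U(\mathfrak a)$ is zero \cite{C}.

\begin{theorem}\label{tp}
Let $\kk$ have characteristic $p>0$, and let $L$ be as in Theorem
{\rm\ref{tclass}}.

{\rm(i)} Every irreducible $L$-module is finite. The modules $R$ and\/ $\Pi$ in
Theorem {\rm\ref{tclass}} are finite-dimensional, and $\cV(R)$ is free of rank
$\dim R$ over $H$.

{\rm(ii)} For every $h\ge2$ there is an irreducible conformal $\cN$-module $R$
of height $h$. For any such $R$, the finite irreducible $L$-module $\cV(R)$
contains no nonzero vector killed by $\cL_1$. In particular, it is not a
quotient of a tensor module.
\end{theorem}

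\begin{proof}
(i) The modules $R$ and $\Pi$ are irreducible over the finite-dimensional Lie
algebras $\cN/\cL_h$ and $\widehat\dd$, so they are finite-dimensional. By
Theorem \ref{tclass}, every irreducible $L$-module is a quotient of $H\ot R$ or
of $H\ot R^n(\Pi)$.

(ii) Choose a nonzero $A\in\cL^{h-1}$ and an irreducible $\cN/\cL_h$-module $R$
with $AR\ne0$. Then $R$ has height $h$. Any irreducible $R$ of height $h\ge2$
is non-degenerate, and \eqref{erec} gives $\cV(R)^{\cL_1}=R^{\cL_1}=0$.
\end{proof}

\begin{example}
Let $L=W(\kk\pa)=\Vir$, and put $\ell_\la=-F_1(\la)$. Here
$\cN\simeq\kk\oplus\cW_0$. If the first summand acts on $R$ as the scalar
$-\al$, then \eqref{eact} becomes
\begin{equation*}
\ell_\la r=\bigl(\pa+\al-\rho_{F_1}(\la)\bigr)r\,,\qquad r\in R\,.
\end{equation*}
The algebra $\cW_0/\cW_2$ is spanned by $A=x_1D_1$ and $B=x_1^{(2)}D_1$, with
$[A,B]=B$. In characteristic $p$, the formulas $Av_j=-(\Delta+j)v_j$ and
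$Bv_j=-\be v_{j-1}$, for $j\in\ZZ/p\ZZ$ and $\be\ne0$, define an irreducible
module of height $2$. This gives the irreducible $\Vir$-module \eqref{evir}.
\end{example}

\begin{remark}
Take $\dd$ abelian and $\chi=0$. In cases (W) and (S), $\tL$ is then the direct
sum of $\cL$ and a central copy of $\dd$. Letting that copy act as zero, we
obtain from Theorem \ref{tclass} the nontrivial irreducible discrete modules
over the Witt algebra $W((N))$ and, for $N\ge3$, over its subalgebra of
divergence-free elements. This is the counterpart in characteristic $p$ of
Rudakov's theorems for these two series.
\end{remark}

\begin{remark}
Let $\kk$ be algebraically closed of characteristic $0$, and consider cases (W)
and (S). For a finite irreducible module $V$ the spaces $V^{\cL_h}$ are
finite-dimensional, and every finite-dimensional irreducible conformal
$\cN$-module has height $1$ \cite[Lemma 2.3, Propositions 3.4 and 3.9]{BDK1}.
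So the finite modules in Theorem \ref{tclass} are those of
\cite[Theorems 6.6 and 7.6]{BDK1}.
\end{remark}

\end{document}
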